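\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,tikz-cd,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introenough}{Theorem \ref{enough}}
\newtheorem*{introstraightening}{Theorem \ref{straightening}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cod}{\mathsf{cod}}
\newcommand{\cat}{\mathsf{Cat}}
\newcommand{\arr}{\mathrm{Ar}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\ob}{\mathrm{Ob}}
\newcommand{\lfib}{\mathrm{LFib}}
\newcommand{\pb}{\mathrm{Pb}}
\newcommand{\co}{\colon}

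\title{Universal cocartesian fibrations from descent along pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short model-independent proof of two theorems of Sattler and W\"arn:
there are enough directed univalent cocartesian fibrations of
$(\infty,1)$-categories, and straightening holds against each of them.
The main observation is that a cocartesian fibration can be presented by two
left fibrations and a coreflection, and that such presentations can be glued.
Both theorems then follow from one pushout construction and its iteration.
\end{abstract}

\maketitle

\section{Introduction}

A functor into the $(\infty,1)$-category of $(\infty,1)$-categories involves infinitely many coherences and can rarely be written down directly.
One writes down a cocartesian fibration instead, and appeals to the \emph{straightening theorem}.
This says that there is a universal cocartesian fibration, of which every cocartesian fibration with small fibres is a base change in a unique way.

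The theorem is due to Lurie~\cite{lurie}.
The later proofs of Hebestreit, Heuts, and Ruit~\cite{hhr} and of Cisinski and Nguyen~\cite{cn} work, like his, with model structures on marked simplicial sets.
Another line of work reduces the theorem to the case of left fibrations, by viewing a cocartesian fibration as a complete Segal object in left fibrations~\cite{hinich,rasekh,martini}.
There are also proofs using Segal spaces and double categories~\cite{nuiten} and in a modal extension of simplicial type theory~\cite{gwb}.
All of these rely on a simplicial or cubical description of categories.

Sattler and W\"arn~\cite{sw} found a proof that needs no such description.
It starts from a list of formal properties of categories, the most substantial being descent for left fibrations.
Their argument computes the mapping spaces of a localisation, deduces that cocartesian fibrations descend along localisations, treats cocommas and sequential colimits separately, and concludes with two versions of a directed join construction and an induction principle for categories.

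We prove both of their main theorems from a subset of their assumptions.
Our proof does not involve localisations, Kan extensions, or an induction over categories, and it does not use that cocartesian fibrations are exponentiable.

\subsection{Overview}

Throughout, \emph{category} means $(\infty,1)$-category.
A functor $p \co E \to B$ \emph{classifies} a category if that category is equivalent to one of the fibres $E_x$.
When $p$ is a cocartesian fibration, a morphism $h \co x \to y$ of $B$ gives a transport functor $h_! \co E_x \to E_y$, and $p$ is called \emph{directed univalent} if the resulting maps $B(x,y) \to \map(E_x,E_y)$ are all invertible.
The results we prove are the following, which are Theorems 7.7 and 8.1 of~\cite{sw}.

\begin{introenough}
For every functor $q \co Y \to X$, some directed univalent cocartesian fibration classifies all the fibres of $q$.
\end{introenough}

\begin{introstraightening}
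Let $p \co E \to B$ be a directed univalent cocartesian fibration and let $C$ be a category.
\begin{enumerate}
\item If $q \co D \to C$ is a cocartesian fibration whose fibres are classified by $p$, then the space of pairs of a functor $f \co C \to B$ and an equivalence $D \simeq C \times_B E$ over $C$ is contractible.
\item For all $f, g \co C \to B$, transport is an equivalence from the space $\map(f,g)$ of natural transformations to the space of cocartesian functors $f^*p \to g^*p$.
\end{enumerate}
\end{introstraightening}

The key step is to glue cocartesian fibrations over a pushout of their bases (Theorem~\ref{gluing}).
The definition of a cocartesian fibration is badly suited to this, since it refers to mapping spaces.
We replace it with the following criterion (Section~\ref{sec-presentations}).
A functor $q \co E \to C$ is a cocartesian fibration exactly when it fits into a square
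\begin{equation}\label{presentation}
\begin{tikzcd}
  H \ar[r, "\rho"] \ar[d, "\pi"'] & E \ar[d, "q"] \\
  L \ar[r, "\lambda"'] & C
\end{tikzcd}
\end{equation}
in which $\rho$ and $\lambda$ are left fibrations and $\pi$ has a fully faithful left adjoint $s$ with $\rho s$ surjective.
Every part of this passes to pushouts.
The left fibrations do so by descent, and the adjunction does so because it consists of functors and a natural transformation, subject to conditions on objects.

Given gluing, we can enlarge a fibration so that all the ways of pulling it back to a second fibration become equal (Lemma~\ref{contract}).
Doing this repeatedly for fibrations over the interval produces a directed univalent fibration.
If the fibration we started from was already directed univalent and we add no new fibres, then the enlargement changes nothing, and this is the straightening theorem.

The setting, and the plan of first proving descent and then building the universal fibration as a sequential colimit, are those of~\cite{sw}.
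Lemma~\ref{contract} is a variant of one step of Rijke's join construction~\cite{rijke}, carried out among pullback squares as in Uemura's construction of univalent completions~\cite{uemura}.
The way we use it for straightening recalls the proof of Freyd's initial object theorem~\cite[V.6]{maclane}.
Our criterion is a global form of Gray's description of opfibrations by adjoints between coslices~\cite{gray}.
Theorem~\ref{gluing} itself is a familiar consequence of straightening; our contribution is its direct proof from the criterion, and the short route from there to the two theorems.

\section{Preliminaries}

We work in the framework of~\cite[Section 2]{sw}; see also~\cite{ccnw}.
As there, routine witnesses of commutativity are left implicit.

\subsection{The setting}

Spaces are primitive, and we use their basic homotopy theory, such as the stability of colimits under base change.
There is a space $\cat^\simeq$ of categories, whose paths are the equivalences, and there are spaces $\map(C,D)$ of functors.
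These form a \emph{wild} category, meaning that we never need infinitely many coherences for composition.
We may form finite limits, pushouts, functor categories, and full and wide subcategories.
We write $\II$ for the poset $\{0 < 1\}$, with its operations $\min$ and $\max$, and we put $\arr(C) = \fun(\II,C)$ and $\ob(C) = \map(1,C)$.
\emph{Surjective} means essentially surjective.

A functor $Q \to C$ is a \emph{left fibration} if $\dom$ induces an equivalence $\arr(Q) \simeq Q \times_C \arr(C)$.
An example is the coslice projection $c \downarrow C \to C$.
We write $\lfib(C)$ for the wild category of left fibrations over $C$.
Our assumptions are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{ax-fundamental}
A functor is invertible if $\map(\II,-)$ inverts it; equivalently, if it is fully faithful and surjective.
\item\label{ax-extensive}
Spaces can be regarded as groupoids.
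Taking fibres identifies categories over a space $T$ with $T$-indexed families of categories, the inverse being the coproduct.
\item\label{ax-compact}
$\map(\II,-)$ preserves sequential colimits.
\item\label{ax-yoneda}
(Yoneda.) For a left fibration $Q \to C$, evaluation at $\id_c$ is an equivalence $\map_C(c \downarrow C, Q) \simeq Q_c$.
\item\label{ax-descent}
(Descent.) If $C$ is the pushout of $C_1 \leftarrow C_0 \to C_2$, then base change is an equivalence $\lfib(C) \simeq \lfib(C_1) \times_{\lfib(C_0)} \lfib(C_2)$.
\end{enumerate}
Like~\cite{sw}, we also use \ref{ax-yoneda} and \ref{ax-descent} for right fibrations.
The space $\cat^\simeq$ may be large: our coproducts are indexed only by discrete countable sets and by spaces built from mapping spaces.

The two coprojections into a pushout are jointly surjective.
Indeed, they factor through the full subcategory on their images, so the inclusion of that subcategory has a section.
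The same holds for sequential colimits.

\subsection{Cocartesian fibrations}

Let $q \co E \to C$ be a functor.
A morphism $g \co x \to x'$ of $E$ is \emph{cocartesian} if the left square below is cartesian for all $y : E$.
\begin{equation}\label{cocartesian}
\begin{tikzcd}
  E(x',y) \ar[r, "- \circ g"] \ar[d] & E(x,y) \ar[d] \\
  C(qx',qy) \ar[r] & C(qx,qy)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
  x' \downarrow E \ar[r, "- \circ g"] \ar[d] & x \downarrow E \ar[d] \\
  qx' \downarrow C \ar[r] & qx \downarrow C
\end{tikzcd}
\end{equation}
It is equivalent to ask that the right square be cartesian, since its gap map is a map of left fibrations over $E$ whose fibres are the gap maps on the left.
The functor $q$ is a \emph{cocartesian fibration} if every morphism $qx \to c$ has a cocartesian lift with source $x$.
A functor between cocartesian fibrations over $C$ is \emph{cocartesian} if it preserves cocartesian morphisms.

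We use the elementary properties of these notions.
Cocartesian lifts are unique and closed under composition.
A base change of a cocartesian fibration is a cocartesian fibration, whose cocartesian morphisms are detected in the original one.
A cocartesian functor is invertible if it is so on each fibre.
Finally, let $p \co E \to B$ be a cocartesian fibration and $\alpha \co f \to g$ a natural transformation of functors $C \to B$.
Then $\alpha$ lifts uniquely to a functor $f^*E \times \II \to E$ that starts at the projection and has cocartesian components.
Its other end defines the cocartesian functor $\alpha_! \co f^*E \to g^*E$, called \emph{transport}.

\subsection{Pullback squares}

For cocartesian fibrations $q \co D \to C$ and $p \co E \to B$, let $\pb(q,p)$ be the space of pairs of a functor $f \co C \to B$ and an equivalence $D \simeq f^*E$ over $C$.
We call its elements \emph{pullback squares} $q \to p$.
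They form a subspace of the space of commutative squares, and they compose.

Colimits of functors are always formed separately on sources and targets.
By \ref{ax-extensive}, the coproduct of a family $(q_t)_{t : T}$ of cocartesian fibrations is a cocartesian fibration, its coprojections are pullback squares, and $\pb(\bigsqcup_t q_t, p) \simeq \prod_t \pb(q_t,p)$.

\subsection{Coreflections}

By a \emph{coreflection} we mean functors $\pi \co H \to L$ and $s \co L \to H$, an identification $\pi s \simeq \id$, and a natural transformation $\varepsilon \co s\pi \to \id$ such that $\pi\varepsilon$ and $\varepsilon s$ have invertible components.
\emph{Reflections} are defined dually.
This is a standard way to describe an adjunction.

\begin{lemma}\label{coreflection}
In a coreflection, $\pi \co H(sl,z) \to L(l,\pi z)$ is invertible for all $l : L$ and $z : H$.
\end{lemma}

\begin{proof}
Put $a = sl$ and consider
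\[
  H(a,z) \xrightarrow{\ \pi\ } L(\pi a, \pi z)
  \xrightarrow{\ \varepsilon_z \circ s(-)\ } H(s\pi a, z)
  \xrightarrow{\ \pi\ } L(\pi s \pi a, \pi z).
\]
The first two maps compose to $- \circ \varepsilon_a$ and the last two to $\pi\varepsilon_z \circ \pi s(-)$.
Both composites are invertible, hence so are all three maps.
\end{proof}

\subsection{Pushouts of left fibrations}

We need descent in the form of a flattening lemma (cf.~\cite[Section 6.12]{hott}).

\begin{lemma}\label{flattening}
Let $C$ be the pushout of $C_1 \leftarrow C_0 \to C_2$.
\begin{enumerate}
\item If $Q \to C$ is a left or right fibration, then $Q$ is the pushout of its base changes $Q_i = Q \times_C C_i$.
\item Given left fibrations $Q_i \to C_i$ forming a span of pullback squares over $C_1 \leftarrow C_0 \to C_2$, their pushout is a left fibration over $C$ whose base change to $C_i$ is $Q_i$.
\end{enumerate}
\end{lemma}

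\begin{proof}
For (1), it suffices by duality to treat left fibrations.
Let $P$ be the pushout of the $Q_i$ and $w \co P \to Q$ the comparison functor.
It is surjective because $C_1$ and $C_2$ jointly surject onto $C$.

A functor into $Q$ is a left fibration if and only if its composite to $C$ is one.
So $\lfib(Q)$ is the slice of $\lfib(C)$ over $Q$, and likewise for each $Q_i$.
Slicing the equivalence \ref{ax-descent} gives
\[
  \lfib(Q) \simeq \lfib(Q_1) \times_{\lfib(Q_0)} \lfib(Q_2).
\]
By \ref{ax-descent} again, the right side is $\lfib(P)$.
Thus $w^* \co \lfib(Q) \to \lfib(P)$ is an equivalence.
For $x : P$, consider the map $x \downarrow P \to w^*(wx \downarrow Q)$ given by the action of $w$ on morphisms.
It induces an equivalence on maps into any left fibration $w^*R$, since by \ref{ax-yoneda} both mapping spaces are $R_{wx}$.
Every left fibration over $P$ has this form, so the map is invertible.
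Hence $w$ is fully faithful.

For (2), descent provides a left fibration over $C$ with the given base changes, and (1) identifies it with the pushout.
\end{proof}

\section{Presenting a cocartesian fibration by left fibrations}
\label{sec-presentations}

\begin{definition}
A \emph{presentation} of a functor $q \co E \to C$ is a commutative square~\eqref{presentation}, with $\rho$ and $\lambda$ left fibrations, together with a coreflection $(\pi,s,\varepsilon)$ such that $\rho s \co L \to E$ is surjective.
\end{definition}

\begin{lemma}\label{recognition}
A functor $q \co E \to C$ with a presentation is a cocartesian fibration.
Moreover, for $l : L$ with $x = \rho s l$, and for $y : E$, the square
\begin{equation}\label{homs}
\begin{tikzcd}
  E(x,y) \ar[r] \ar[d, "q"'] & H_y \ar[d, "\pi"] \\
  C(qx,qy) \ar[r] & L_{qy}
\end{tikzcd}
\end{equation}
is cartesian, where the top map transports $sl$ and the bottom map transports $l$.
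\end{lemma}

\begin{proof}
A left fibration induces equivalences on coslices.
So the horizontal maps on the left of the following diagram are invertible.
\begin{equation}\label{coslices}
\begin{tikzcd}
  x \downarrow E \ar[d, "q"']
  & sl \downarrow H \ar[l, "\rho"', "\sim"] \ar[r, "\cod"] \ar[d, "\pi"]
  & H \ar[d, "\pi"] \\
  qx \downarrow C
  & l \downarrow L \ar[l, "\lambda", "\sim"'] \ar[r, "\cod"']
  & L
\end{tikzcd}
\end{equation}
The right square is cartesian, since its gap map is a map of left fibrations over $H$ that is fibrewise invertible by Lemma~\ref{coreflection}.
The top row lies over $E$ and the bottom row over $C$.
Taking fibres over $y$ and $qy$ gives the cartesian square~\eqref{homs}.

Let $k \co l \to l'$ be a morphism of $L$.
Then $sk$ is $\pi$-cocartesian, because by Lemma~\ref{coreflection} both vertical maps in its defining square of mapping spaces are invertible.
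The equivalences in~\eqref{coslices} identify the square of coslices~\eqref{cocartesian} for $sk$ and $\pi$ with the one for $\rho s k$ and $q$.
So $\rho s k$ is $q$-cocartesian.
Now every object of $E$ has the form $\rho s l$, and every morphism out of $q\rho s l \simeq \lambda l$ has the form $\lambda k$ for some $k \co l \to l'$.
Such a morphism has the cocartesian lift $\rho s k$.
\end{proof}

\begin{lemma}\label{canonical}
Every cocartesian fibration $q \co E \to C$ has a canonical presentation.
It is natural in pullback squares, and for a pullback square from $q' \co E' \to C'$ to $q$ we have
\[
  L' \simeq L \times_C C', \qquad H' \simeq H \times_E E'.
\]
\end{lemma}

\begin{proof}
Call a morphism of $E$ \emph{vertical} if $q$ inverts it.
Let $L \subseteq E$ be the wide subcategory of cocartesian morphisms.
Let $H \subseteq \arr(E)$ be the subcategory whose objects are the vertical morphisms and whose morphisms are the squares sent by $\dom$ to cocartesian morphisms.
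Put $\lambda = q$, $\pi = \dom$, and $\rho = \cod$.
The square~\eqref{presentation} commutes since $q\,\dom \to q\,\cod$ is invertible on $H$.

Existence and uniqueness of cocartesian lifts say that $\lambda$ is a left fibration.
A lift along $\rho$ of $g \co y \to y'$, with source $\varphi \co x \to y$, is a factorisation of $g\varphi$ as a cocartesian morphism followed by a vertical one.
The space of these is contractible: the first factor is the cocartesian lift of $q(g\varphi)$, and its universal property determines the second.
So $\rho$ is a left fibration.

Let $s$ send $x$ to $\id_x$.
Then $\pi s \simeq \id$, and $\rho s$ is the inclusion of $L$, which is surjective.
Define $\varepsilon \co H \times \II \to H$ by $(\varphi,t) \mapsto \varphi(\min(t,-))$.
Its component at $\varphi$ is the square $(\id_x,\varphi) \co \id_x \to \varphi$, so $\pi\varepsilon$ and $\varepsilon s$ are invertible.

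Pullback squares preserve vertical and cocartesian morphisms, and $\pi$, $\rho$, $s$, $\varepsilon$ are induced by operations on $\II$.
This gives naturality.
A morphism of $E' = E \times_C C'$ is cocartesian exactly when its image in $E$ is, so $L' \simeq L \times_C C'$.
Since $H$ is the pullback $L \times_E \arr(E) \times_{\arr(C)} C$, it follows that $H' \simeq H \times_C C' \simeq H \times_E E'$.
\end{proof}

\section{Gluing cocartesian fibrations}

\subsection{Pushouts and sequential colimits}

\begin{theorem}\label{gluing}
Let $q_1 \leftarrow q_0 \to q_2$ be a span of pullback squares between cocartesian fibrations $q_i \co E_i \to C_i$.
Then its pushout $q \co E \to C$ is a cocartesian fibration, and the coprojections $q_i \to q$ are pullback squares.
In particular, every fibre of $q$ is classified by $q_1$ or $q_2$.
\end{theorem}

\begin{proof}
Give each $q_i$ its canonical presentation, and let $L$ and $H$ be the pushouts of the $L_i$ and the $H_i$.
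By naturality, and because $- \times \II$ preserves pushouts, we obtain a square~\eqref{presentation} together with $s$, an identification $\pi s \simeq \id$, and $\varepsilon \co s\pi \to \id$.
By Lemma~\ref{canonical} and Lemma~\ref{flattening}(2), $\lambda$ and $\rho$ are left fibrations and
\begin{equation}\label{restrictions}
  L_i \simeq L \times_C C_i, \qquad H_i \simeq H \times_E E_i.
\end{equation}
Invertibility of $\pi\varepsilon$ and $\varepsilon s$ and surjectivity of $\rho s$ are conditions on objects of $H$, $L$, and $E$.
They hold because every such object comes from one of the pieces.
So $q$ has a presentation, and is a cocartesian fibration by Lemma~\ref{recognition}.

It remains to show that $E_i \to E \times_C C_i$ is invertible.
By~\eqref{restrictions}, its composite with $L_i \to E_i$ is a base change of the surjection $\rho s$, so it is surjective.
For full faithfulness, write $v \co E_i \to E$ for the coprojection and let $x, y : E_i$.
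Regard $x$ as an object of $L_i$, and so of $L$, and consider
\[
\begin{tikzcd}
  E_i(x,y) \ar[r, "v"] \ar[d] & E(vx,vy) \ar[r] \ar[d] & H_{vy} \ar[d] \\
  C_i(q_i x, q_i y) \ar[r] & C(qvx,qvy) \ar[r] & L_{qvy} \rlap{.}
\end{tikzcd}
\]
The right square is~\eqref{homs} for $q$.
The equivalences~\eqref{restrictions} are compatible with transport, so they identify the outer rectangle with~\eqref{homs} for $q_i$.
Hence the left square is cartesian, as required.
\end{proof}

\begin{corollary}\label{sequential}
The colimit of a sequence $q_0 \to q_1 \to \cdots$ of pullback squares between cocartesian fibrations is a cocartesian fibration, and its coprojections are pullback squares.
Each of its fibres is classified by some $q_n$.
\end{corollary}

\begin{proof}
Let $u = \bigsqcup_n q_n$, and let $\sigma \co u \to u$ be given by the maps of the sequence.
The colimit is the pushout of
$u \xleftarrow{[\id,\id]} u \sqcup u \xrightarrow{[\id,\sigma]} u$,
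which is a span of pullback squares.
\end{proof}

\subsection{Cylinders}

We also need the usual description of fibrations over a cylinder.
The construction is the mapping cylinder, as in~\cite[Section 3.2.2]{lurie} and~\cite[Section 6]{sw}.

\begin{lemma}\label{cylinder}
Let $E_0 \to C$ and $E_1 \to C$ be cocartesian fibrations.
Consider the space of cocartesian fibrations over $C \times \II$ whose restrictions to $C \times \{0\}$ and $C \times \{1\}$ are identified with $E_0$ and $E_1$.
Transport is an equivalence from this space to the space of cocartesian functors $E_0 \to E_1$.
\end{lemma}

\begin{proof}
We construct an inverse.
Given a cocartesian functor $F \co E_0 \to E_1$, let $Z$ be the pushout of
\[
  E_0 \times \II \longleftarrow E_0 \times \{1\} \xrightarrow{\ F\ } E_1,
\]
regarded as a category over $C \times \II$.
The inclusion $\{0\} \to \II$ is a right fibration and $\{1\} \to \II$ is a left fibration.
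Applying Lemma~\ref{flattening}(1) to their base changes to $Z$, we find that the fibres of $Z \to \II$ are $E_0 \sqcup_\emptyset \emptyset = E_0$ and $E_0 \sqcup_{E_0} E_1 = E_1$.
So $E_0$ and $E_1$ are full subcategories of $Z$ that together contain every object.

Define $r \co Z \to E_1$ by $(x,t) \mapsto Fx$ on $E_0 \times \II$ and by the identity on $E_1$.
It lies over the projection $C \times \II \to C$.
The formula $((x,t),t') \mapsto (x,\max(t,t'))$, together with the identity transformation on $E_1$, defines $\eta \co \id_Z \to r$, making $r$ a reflection.
By the dual of Lemma~\ref{coreflection}, $r \co Z(z,y) \to E_1(rz,y)$ is invertible for $y : E_1$.

Consider the square of mapping spaces~\eqref{cocartesian} for a morphism $g \co z \to z'$ of $Z$ and an object $y$.
\begin{itemize}
\item If $y$ lies in $E_1$, it is equivalent to the square for $rg$ in $E_1$.
\item If $y$ and $z'$ lie in $E_0$, then so does $z$, and it is the square for $g$ in $E_0$.
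\item If $y$ lies in $E_0$ and $z'$ in $E_1$, its left column is empty, so it is cartesian.
\end{itemize}
Hence the following morphisms are cocartesian in $Z$: the cocartesian morphisms of $E_1$, the morphisms $\eta_x \co x \to Fx$ for $x : E_0$, and, since $F$ is cocartesian, the cocartesian morphisms of $E_0$.
Their composites provide lifts of all morphisms of $C \times \II$.
So $Z$ is a cocartesian fibration, and the coprojection $E_0 \times \II \to Z$ exhibits $F$ as its transport.

Conversely, let $D \to C \times \II$ be a cocartesian fibration with ends $E_0$ and $E_1$, and let $F$ be its transport.
The lift $E_0 \times \II \to D$ defining $F$ induces a functor $Z \to D$ over $C \times \II$ that is the identity on both ends.
It sends the three kinds of morphism above to cocartesian morphisms, so it is a cocartesian functor.
Being invertible on fibres, it is invertible.
\end{proof}

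\section{Constructing directed univalent fibrations}

Let $p \co E \to B$ be a cocartesian fibration.
Write $U_p(C)$ for the space of cocartesian fibrations over $C$ all of whose fibres are classified by $p$.
Base change gives a map
\[
  \chi_C \co \map(C,B) \to U_p(C),
\]
whose fibre over $q$ is $\pb(q,p)$.
Restriction to the two ends of a cylinder gives a square
\begin{equation}\label{ends}
\begin{tikzcd}[column sep=4em]
  \map(C \times \II, B) \ar[r, "\chi_{C \times \II}"] \ar[d] & U_p(C \times \II) \ar[d] \\
  \map(C,B)^2 \ar[r, "\chi_C^2"'] & U_p(C)^2 \rlap{.}
\end{tikzcd}
\end{equation}
The fibre of the left map over $(f,g)$ is $\map(f,g)$.
By Lemma~\ref{cylinder}, the corresponding fibre of the right map is the space of cocartesian functors $f^*p \to g^*p$.
The induced map between these fibres sends $\alpha$ to the transport of $\alpha^*p$, which is $\alpha_!$.

\begin{lemma}\label{univalence}
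A cocartesian fibration $p$ is directed univalent if and only if $\chi_\II$ is invertible.
\end{lemma}

\begin{proof}
Directed univalence says that~\eqref{ends} is cartesian for $C = 1$.
So it suffices to show that each of the two conditions makes $\chi_1 \co \ob(B) \to U_p(1)$ invertible.
If $\chi_\II$ is invertible, so is its retract $\chi_1$.
If $p$ is directed univalent, the equivalences $B(x,y) \simeq \map(E_x,E_y)$ respect identities and composition, so they match isomorphisms with equivalences.
Thus $\chi_1$ is a monomorphism, and it is surjective by the definition of $U_p(1)$.
\end{proof}

Call a map of spaces \emph{constant} if it factors through the terminal space.
The next lemma is the construction behind both main theorems.

\begin{lemma}\label{contract}
Let $q$ be a cocartesian fibration and $(m_t)_{t : T}$ a family of cocartesian fibrations indexed by a space.
We can construct a cocartesian fibration $q^+$ and a pullback square $i \co q \to q^+$ such that
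\[
  i \circ - \co \pb(m_t,q) \to \pb(m_t,q^+)
\]
is constant for every $t$, and every fibre of $q^+$ is classified by $q$ or by some $m_t$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{gluing} to form the pushout
\[
\begin{tikzcd}
  \displaystyle\bigsqcup_{t : T} \ \bigsqcup_{a : \pb(m_t,q)} m_t \ar[r] \ar[d]
  & q \ar[d, "i"] \\
  \displaystyle\bigsqcup_{t : T} m_t \ar[r, "e"'] & q^+ \rlap{,}
\end{tikzcd}
\]
where the top map is $a$ on the summand indexed by $(t,a)$ and the left map forgets $a$.
Commutativity of this square is a homotopy from $a \mapsto i \circ a$ to the constant map at $e_t \co m_t \to q^+$.
\end{proof}

\begin{proposition}\label{completion}
Let $Y \to X$ be a functor, and let $q_0$ be a cocartesian fibration whose fibres are classified by $Y \to X$.
Then there is a pullback square $q_0 \to p$, where $p$ is a directed univalent cocartesian fibration classifying the same categories as $Y \to X$.
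\end{proposition}

\begin{proof}
Let $T$ be the space of triples $(x,y,F)$ with $x, y : X$ and $F \co Y_x \to Y_y$.
For such a triple $t$, let $m_t$ be the cocartesian fibration over $\II$ with transport $F$, given by Lemma~\ref{cylinder}.
Using Lemma~\ref{contract} for this family, define $q_{n+1} = q_n^+$.
Write $C_n$ for the base of $q_n$, and let $p \co E \to B$ be the colimit of $q_0 \to q_1 \to \cdots$.
By Corollary~\ref{sequential}, $p$ is a cocartesian fibration, each $q_n \to p$ is a pullback square, and every fibre of $p$ is classified by $Y \to X$.

Since $q_n$ is the base change of $p$ to $C_n$, we have
\[
  \pb(m_t,q_n) \simeq \map(\II,C_n) \times_{\map(\II,B)} \pb(m_t,p).
\]
By \ref{ax-compact} and stability of colimits under base change, $\pb(m_t,p)$ is therefore the colimit of the spaces $\pb(m_t,q_n)$.
The maps in this sequence are constant, so it can be interleaved with a sequence of terminal spaces.
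Hence $\pb(m_t,p)$ is contractible.

Taking $t = (x,x,\id)$ shows that $p$ classifies $Y_x$.
By Lemma~\ref{cylinder}, every element of $U_p(\II)$ is equivalent to some $m_t$.
So $\chi_\II$ has contractible fibres, and $p$ is directed univalent by Lemma~\ref{univalence}.
\end{proof}

\begin{theorem}\label{enough}
For every functor $q \co Y \to X$, some directed univalent cocartesian fibration classifies all the fibres of $q$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{completion} with $q_0$ the fibration over the empty category.
\end{proof}

\section{Straightening against a directed univalent fibration}

\begin{theorem}\label{straightening}
Let $p \co E \to B$ be a directed univalent cocartesian fibration and let $C$ be a category.
\begin{enumerate}
\item If $q \co D \to C$ is a cocartesian fibration whose fibres are classified by $p$, then the space of pairs of a functor $f \co C \to B$ and an equivalence $D \simeq C \times_B E$ over $C$ is contractible.
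\item For all $f, g \co C \to B$, transport is an equivalence from the space $\map(f,g)$ of natural transformations to the space of cocartesian functors $f^*p \to g^*p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space in (1) is $\pb(q,p)$.
Apply Lemma~\ref{contract} to $p$ and the family with the single member $q$.
We get a pullback square $p \to p^+$ such that $\pb(q,p) \to \pb(q,p^+)$ is constant and all fibres of $p^+$ are classified by $p$.
Proposition~\ref{completion} then gives a pullback square $p^+ \to p'$, where $p' \co E' \to B'$ is directed univalent and classifies the same categories as $p$.

The composite $p \to p'$ induces a map $\map(\II,B) \to \map(\II,B')$ over $U_p(\II) = U_{p'}(\II)$.
By Lemma~\ref{univalence}, both spaces map invertibly to $U_p(\II)$.
So $B \to B'$ is invertible by \ref{ax-fundamental}, and hence so is the pullback square $p \to p'$.
The map $\pb(q,p) \to \pb(q,p')$ is thus both invertible and constant.
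It follows that $\pb(q,p)$ is a retract of the terminal space, which proves (1).

Part (1) says that $\chi_C$ is invertible for every category $C$.
Both horizontal maps in~\eqref{ends} are therefore invertible, and so are the induced maps between the fibres of the vertical maps.
This is (2).
\end{proof}

\begin{remark}
Descent along localisations, the main step of~\cite{sw}, can now be read off.
Let $i \co C \to C[W^{-1}]$ be a localisation.
By Theorems~\ref{enough} and~\ref{straightening}, any two cocartesian fibrations over $C[W^{-1}]$ straighten into a common base $B$.
Since $\fun(C[W^{-1}],B) \to \fun(C,B)$ is fully faithful, base change along $i$ is fully faithful on cocartesian fibrations.
A cocartesian fibration over $C$ lies in its image exactly when its straightening inverts $W$, and by directed univalence this means that transport along every morphism in $W$ is invertible.
\end{remark}

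\end{document}
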